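\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\begin{document}

\title[A short proof of a theorem of Hu]
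{A short proof of a theorem of Hu on mod $p$ representations of $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an unramified extension of $\Q_p$ of degree at least $2$. We reprove Hu's theorem that the $\GL_2(L)$-representation attached by the mod $p$ cohomology of Shimura curves to a generic non-split reducible Galois representation contains a unique extension of a supersingular representation by a principal series. The main tool is an elementary constraint on the Serre weights of supersingular representations, which replaces the theory of diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an unramified extension $L$ of $\Q_p$, and put $k=\overline{\F}_p$. Barthel and Livn\'e \cite{BL} described all irreducible smooth $k$-representations of $\GL_2(L)$ with a central character except the supersingular ones. For $L\neq\Q_p$ these are still unclassified, and the constructions of Breuil and Pa\v{s}k\=unas \cite{BP} show that they far outnumber Galois representations. It is therefore natural to concentrate on the representations that occur in cohomology. This note gives a short proof of a theorem of Hu \cite{Hu} about them.

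Here is the setting. Let $F$ be a totally real field, $D$ a quaternion algebra over $F$ split at exactly one infinite place, and $X_{\cK}$ the Shimura curve of level $\cK\subset(D\otimes_\Q\A_f)^\times$. For a continuous, irreducible, totally odd $\brho:G_F\to\GL_2(k)$, set
\[S^D=\varinjlim_{\cK}H^1_{\textrm{\'et}}(X_{\cK,\overline{\Q}},k),\qquad \pi^D(\brho)=\Hom_{G_F}(\brho,S^D),\]
and suppose that $\pi^D(\brho)\neq0$. The conjecture of Buzzard, Diamond and Jarvis \cite{BDJ}, as formulated in \cite[\S1 and \S4.1]{Hu}, is a decomposition
\begin{equation}\label{eq-BDJ}
\pi^D(\brho)\cong{\bigotimes}'_w\pi_w
\end{equation}
with two properties. First, $\pi_w$ is an admissible smooth representation of $D_w^\times$ depending only on $\brho_w=\brho|_{G_{F_w}}$. Second, if $F$ and $D$ are unramified at $w|p$, the irreducible $\GL_2(\cO_{F_w})$-subrepresentations of $\pi_w$ are the Serre weights of $\brho_w$. Serre weights and genericity are recalled in \S\ref{ss-setup}.

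\begin{theorem}\label{thm-main}
Assume the decomposition \eqref{eq-BDJ}. Let $v|p$ be a place at which $D$ splits, with $F_v$ unramified of degree $\geq2$ over $\Q_p$ and $\brho_v$ reducible, indecomposable and generic. Then the socle $\pi_0$ of $\pi_v$ is an irreducible principal series, and the socle $\pi_1$ of $\pi_v/\pi_0$ is irreducible and supersingular. In particular, $\pi_v$ has exactly one subrepresentation $\pi$ of length $2$, and it is a non-split extension
\[0\to\pi_0\to\pi\to\pi_1\to0.\]
\end{theorem}

The last sentence contains \cite[Thm.~1.1]{Hu}. Hu's proof deduces from a theorem of Emerton \cite[Thm.~5.6.11]{Em3} that the ordinary part of $\pi_v$ is semisimple. It combines this with the computation in \cite{BP} of extensions between non-supersingular representations, and with a study of their restrictions to $\GL_2(\cO_L)$. Uniqueness comes from weight cycling in the diagrams of \cite{BP}, and in general needs the determination of the pro-$p$ Iwahori invariants by Emerton, Gee and Savitt \cite{EGS}. Much more is now known about $\pi_v$ and its unconditional analogues \cite{HW,BHHMS,Be}, under stronger genericity hypotheses and by considerably longer arguments.

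We follow Hu in combining ordinary parts with weight cycling, but we use no diagrams, no $\Ext$ groups for $\GL_2(L)$, and neither \cite{EGS} nor \cite{Em3}. The Serre weights $\sigma_x$ of $\brho_v^{\rm ss}$ are indexed by $x\in\{0,1\}^f$, where $f=[F_v:\Q_p]$. As $\brho_v$ is non-split, some coordinate $x_j$ vanishes on all weights of $\pi_v$. The new point is that a supersingular representation with weights among the $\sigma_x$ must have a weight with $x_j=1$ (Proposition \ref{prop-cycling}). Applied inside $\pi_v$, this determines $\pi_0$. Applied inside $\pi_v/\pi_0$, which has room for only one weight with $x_j=1$, it determines $\pi_1$. What we need about ordinary parts follows from the Cayley--Hamilton theorem at finite level.

\begin{remark}\label{rem-hyp}
Like \cite{Hu}, we quote from Breuil and Diamond \cite[Thm.~3.7.1]{BD} that one particular weight occurs only once in $\pi_v$. Their theorem has technical hypotheses on $(F,D,\brho)$, which \cite{Hu} leaves implicit. We use that $\pi_v$ depends only on $\brho_v$ solely to remove them. For a triple that satisfies them, our proof needs \eqref{eq-BDJ} for that triple alone.
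\end{remark}

Section \ref{s-prep} collects some lemmas on weights and principal series. Section \ref{s-local} proves the conclusion of Theorem \ref{thm-main} for any representation satisfying four conditions, and Section \ref{s-global} checks these for $\pi_v$.

\section{Representation theoretic preliminaries}\label{s-prep}

Let $L/\Q_p$ be unramified of degree $f\geq2$, with residue field $\F_q\subset k$. Let $G=\GL_2(L)$ and $K=\GL_2(\cO_L)$. Let $K_1\subset I_1\subset I\subset K$ be the subgroups of matrices that are trivial, upper unipotent and upper triangular modulo $p$. Let $P=TN$ be the upper triangular Borel subgroup, and put $N_0=N\cap K$, $T_0=T\cap K$, $T_1=T\cap K_1$. Then $T_0=\cH\times T_1$ with $\cH\cong I/I_1$, and we regard characters of $\cH$ as characters of $T_0$, $T_0N_0$ and $I$. Write $\chi^s$ for the conjugate of $\chi$ by $\smatr0110$, and put
\[\alpha(\diag(a,d))=\overline{a/d},\qquad t=\smatr p001,\qquad \Pi=\smatr01p0,\qquad \nu(z)=\smatr1z01.\]
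Representations are smooth and over $k$ unless stated otherwise. Subscripts $i$ are read modulo $f$, and sums over $i$ run from $0$ to $f-1$.

\subsection{Weights}\label{ss-weights}

A \emph{weight} is an irreducible representation of $K$, and a \emph{weight of $V$} is one that embeds in $V$. Every weight has the form
\[\sigma=(n_i)\otimes{\det}^a:=\bigotimes_i(\mathrm{Sym}^{n_i}k^2)^{\mathrm{Fr}^i}\otimes{\det}^a\]
for unique $0\leq n_i\leq p-1$ and $a\in\Z/(q-1)$. The spaces $\sigma^{I_1}$ and $\sigma_{N_0}$ are lines, on which $\cH$ acts by characters $\chi_\sigma$ and $\chi_\sigma^s$. Call $\sigma$ \emph{regular} if $\chi_\sigma\neq\chi_\sigma^s$, that is, if the $n_i$ are neither all $0$ nor all $p-1$. In that case no other weight has the character $\chi_\sigma$.

We recall the structure of $\Ind_I^K\chi_\sigma^s$ for regular $\sigma$ \cite[Lem.~2.2, Thm.~2.4]{BP}. It is multiplicity free with socle $\sigma$. Its constituents are
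\begin{equation}\label{eq-JH}
(m_i)\otimes{\det}^{a+\frac12(c_0(q-1)+\sum(n_i-m_i)p^i)},\qquad
m_i=\begin{cases}n_i-c_i&\text{if }c_{i+1}=0,\\ p-2-(n_i-c_i)&\text{if }c_{i+1}=1,\end{cases}
\end{equation}
where $c$ runs over the elements of $\{0,1\}^f$ for which no $m_i$ equals $-1$.

Now fix $b\in\Z$ and integers $0\leq r_i\leq p-3$, neither all $0$ nor all $p-3$. (This forces $p\geq5$.) For $x\in\Z^f$ put
\[n_i(x)=\begin{cases}r_i+x_i&\text{if $x_{i+1}$ is even},\\ p-2-(r_i+x_i)&\text{if $x_{i+1}$ is odd},\end{cases}\]
and, whenever all $n_i(x)$ lie in $[0,p-1]$,
\[\sigma_x=(n_i(x))\otimes{\det}^{b+\frac12(x_0(q-1)+\sum(r_i-n_i(x))p^i)},\qquad\chi_x=\chi_{\sigma_x}.\]
These are the coordinates of the extension graph of \cite{LMS}. Write $\zero$ and $\one$ for the constant vectors and $e_i$ for the standard basis vectors. For $x\in\{0,1\}^f$ the weight $\sigma_x$ is always defined. Its exponent of $\det$ is $b-\delta(x)$ modulo $q-1$, and
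\begin{equation}\label{eq-chi}
\chi_x=\chi_\zero\,\alpha^{\delta(x)},\qquad\text{where }\delta(x)=\sum_ix_{i+1}(n_i(x)+1)p^i.
\end{equation}
The next lemma is known (compare \cite[Prop.~4.3]{Br}), and is quickly proved in these coordinates.

\begin{lemma}\label{lem-JH}
The weights $\sigma_x$, $x\in\{0,1\}^f$, are regular and pairwise non-isomorphic. For $x,y\in\{0,1\}^f$, the weight $\sigma_y$ is a constituent of $\Ind_I^K\chi_x^s$ if and only if $y_i\in\{x_i,x_{i+1}\}$ for all $i$.
\end{lemma}

\begin{proof}
We have $n_i(x)\leq p-2$. If $x$ is not constant, then $n_i(x)=r_i+1>0$ for some $i$. If $x$ is constant, some $n_i(x)$ is positive by the assumption on the $r_i$. So $\sigma_x$ is regular.

The weight $\sigma_x$ determines $x$, even for $x\in\Z^f$. Indeed, it determines the $n_i(x)$, and then the exponent of $\det$ gives the parity of $x_0=x_f$. From $n_i(x)$ and the parity of $x_{i+1}$ one recovers $x_i$, successively for $i=f-1,\dots,0$.

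Take $\sigma=\sigma_x$ in \eqref{eq-JH} and put $y_i=x_i-(-1)^{x_{i+1}}c_i$. Then $n_i(x)-c_i$ equals $r_i+y_i$ if $x_{i+1}=0$, and $p-2-(r_i+y_i)$ if $x_{i+1}=1$. Since $y\equiv x+c\pmod 2$, the constituent indexed by $c$ is $\sigma_y$. Finally,
\[\{x_i,\ x_i-(-1)^{x_{i+1}}\}\cap\{0,1\}=\{x_i,x_{i+1}\}.\qedhere\]
\end{proof}

\subsection{The operator $U$}\label{ss-U}

The facts in this subsection are standard (see \cite{BL}, \cite[\S4]{Pa}, \cite{Em1}). For a representation $V$ of $G$, the operator
\[U=\sum_{\lambda\in\F_q}\nu([\lambda])\,t\]
acts on $V^{N_0}$ and commutes there with $T_0$. For $n\geq m\geq1$ let
\[I_{m,n}=\begin{pmatrix}1+p^m\cO_L&\cO_L\\ p^n\cO_L&1+p^m\cO_L\end{pmatrix}.\]
The $\nu([\lambda])$ represent the cosets $I_{m,n}/tI_{m,n+1}t^{-1}$, so
\begin{equation}\label{eq-contract}
U(V^{I_{m,n+1}})\subset V^{I_{m,n}}\subset V^{I_{m,n+1}}.
\end{equation}
If $V$ is admissible, $V^{N_0}$ is the union of the finite-dimensional $U$-stable spaces $V^{I_{n,n}}$. Hence $V^{N_0}=V^{\ord}\oplus V^{\rm nil}$, where $U$ is bijective on $V^\ord$ and locally nilpotent on $V^{\rm nil}$. By \eqref{eq-contract} we have $V^\ord\cap V^{I_{1,n}}=U^{n-1}(V^\ord\cap V^{I_{1,n}})\subset V^{I_1}$, so
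\begin{equation}\label{eq-I1}
(V^\ord)^{T_1}\subset V^{I_1}.
\end{equation}

\begin{lemma}\label{lem-dich}
Let $\sigma$ be a regular weight, and let $u\neq0$ be a vector in a representation $V$ of $G$ on which $I$ acts by $\chi_\sigma$. If $Uu\neq0$, then $Uu$ generates a copy of $\sigma$ under $K$. If $Uu=0$, then some constituent of $\Ind_I^K\chi_\sigma^s$ other than $\sigma$ is a weight of $V$.
\end{lemma}

\begin{proof}
Let $\phi\in\Ind_I^K\chi_\sigma^s$ be supported on $I$, with $\phi(1)=1$. The $\chi_\sigma$-eigenspace of $I$ in this representation is spanned by $\phi'=\sum_\lambda\smatr{[\lambda]}110\phi$, so $\phi'$ generates the socle $\sigma$. Frobenius reciprocity gives a non-zero $K$-map $\Ind_I^K\chi_\sigma^s\to V$ with $\phi\mapsto\Pi u$. It sends $\phi'$ to $Uu$, and both assertions follow.
\end{proof}

We use the classification of \cite{BL} in the following form. Suppose that $V$ is irreducible with a central character, that it contains a regular weight $\sigma$, and that $U$ acts on $\sigma^{I_1}$ by a scalar. This scalar is the Hecke eigenvalue of \cite{BL}. If it is zero, $V$ is supersingular. Otherwise $V$ is a principal series $\Ind_P^G\xi$ with $\xi|_{T_0}=\chi_\sigma^s$, and $V^{I_1}\cong\chi_\sigma\oplus\chi_\sigma^s$.

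\subsection{Two lemmas on principal series}

In this subsection $\pi_0=\Ind_P^G\xi$, with $\xi|_{T_0}=\chi_\zero^s$. The first lemma is an explicit form of the vanishing of the first derived ordinary part of $\pi_0$ for $L\neq\Q_p$ (compare \cite[\S4]{Em2}).

\begin{lemma}\label{lem-lift}
Let $V$ be a representation of $G$ containing $\pi_0$. For every $\bar u\in(V/\pi_0)^{N_0}$, the vector $U\bar u$ lifts to $V^{N_0}$.
\end{lemma}

\begin{proof}
Let $C\subset\pi_0$ be the $P$-subrepresentation of functions vanishing at $1$, so that $\pi_0/C=\xi$. As an $N_0$-representation, $C\cong C_c^\infty(N,k)$ is a direct sum of copies of $C^\infty(N_0,k)$. Hence $H^1(N_0,C)=0$, and it suffices to lift $U\bar u$ to $(V/C)^{N_0}$.

Choose a lift $u\in V/C$ of $\bar u$ and put $u'=\sum_\lambda\nu([\lambda])tu$. Since $N$ acts trivially on $\xi$, we have $\nu(z)u=u+h(z)$ for an additive map $h:\cO_L\to\xi$. Given $z\in\cO_L$, write $z+[\lambda]=[\bar z+\lambda]+pz_\lambda$. Summing over $\lambda$ gives $\sum_\lambda z_\lambda=p^{f-1}z$. As $\nu(z)\nu([\lambda])t=\nu([\bar z+\lambda])\,t\,\nu(z_\lambda)$ and $f\geq2$, we get
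\[\nu(z)u'-u'=t\,h(p^{f-1}z)=0.\qedhere\]
\end{proof}

The second lemma is the only part of the calculations of \cite[\S2]{Hu} that we need. We prove it with the presentation of weights used there.

\begin{lemma}\label{lem-ext}
Let $\tau\not\cong\sigma_\zero$ be a weight. Then $\Ext^1_K(\tau,\pi_0)$ has dimension at most $1$, and it vanishes unless $\tau$ is one of the $\sigma_{e_i}$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $\Ext^1_K(\tau,\pi_0)=\Ext^1_{T_0N_0}(\tau,\chi_\zero^s)$. The abelian group $T_0$ acts on the line $\Hom_{N_0}(\tau,\chi_\zero^s)$ by the non-trivial character $(\chi_\zero/\chi_\tau)^s$, which has no cohomology. By inflation-restriction, our group therefore embeds in $\Ext^1_{N_0}(\tau,\chi_\zero^s)^{\cH}$.

The cotangent space of $\Lambda=k[[N_0]]$ is $k\otimes_{\Z_p}N_0\cong\bigoplus_i\alpha^{p^i}$, and $|\cH|$ is prime to $p$. So $\Lambda=k[[X_0,\dots,X_{f-1}]]$, with $\cH$ acting on $X_i$ by $\alpha^{p^i}$. Write $\tau=(n_i)\otimes\det^a$. By Nakayama's lemma, $\tau$ is generated over $\Lambda$ by a vector of character $\chi_\tau^s$. This vector is killed by $X_i^{n_i+1}$. For $n_i=p-1$ this is because $N_0^p$ acts trivially. For $n_i<p-1$ it is because the characters of $\cH$ in $\tau$ are the $\chi_\tau^s\alpha^{\sum a_lp^l}$ with $0\leq a_l\leq n_l$, and $\chi_\tau^s\alpha^{(n_i+1)p^i}$ is not among them. Comparing dimensions gives
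\[\tau\cong\chi_\tau^s\otimes\Lambda/\mathfrak a,\qquad\mathfrak a=(X_0^{n_0+1},\dots,X_{f-1}^{n_{f-1}+1}).\]
Thus $\Ext^1_{N_0}(\tau,\chi_\zero^s)=\Hom_\Lambda(\chi_\tau^s\otimes\mathfrak a,\chi_\zero^s)$. The dimension of its $\cH$-invariants is the number of $i$ with $\chi_\tau^s\alpha^{(n_i+1)p^i}=\chi_\zero^s$, that is, with
\begin{equation}\label{eq-tau}
\chi_\tau=\chi_\zero\,\alpha^{(n_i+1)p^i}.
\end{equation}
Restricting \eqref{eq-tau} to matrices of determinant $1$ and rearranging, we find
\[\sum_{l\neq i}n_lp^l+(p-1-n_i)p^i\equiv\sum_lr_lp^l+p^i+p^{i+1}\pmod{q-1}.\]
With $p^f$ replaced by $1$, the right side has base $p$ digits in $[0,p-2]$, not all zero. So the digits on the two sides agree, which says that $n_l=n_l(e_{i+1})$ for all $l$. Now \eqref{eq-tau} and \eqref{eq-chi} give $\tau\cong\sigma_{e_{i+1}}$. This holds for at most one $i$.
\end{proof}

\section{Local results}\label{s-local}

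\subsection{Weight cycling}

Passing from one weight to another by means of $\Pi$ is the method of \cite[\S15]{BP} and \cite[\S3]{Hu}. There, a diagram specifies which weight comes next. The following argument does not need to know.

\begin{proposition}\label{prop-cycling}
Let $V\neq0$ be a representation of $G$ whose weights are among the $\sigma_x$, $x\in\{0,1\}^f$. Assume that $U$ is locally nilpotent on $V^{I_1}$. Then for every $j$, $V$ has a weight $\sigma_x$ with $x_j=1$.
\end{proposition}

\begin{proof}
If $\sigma_x$ is a weight of $V$, the $\chi_x$-eigenspace of $V^{I_1}$ is non-zero and $U$-stable, so it contains a non-zero vector killed by $U$. By Lemmas \ref{lem-dich} and \ref{lem-JH}, $V$ has a weight $\sigma_y$ with $y\neq x$ and $y_i\in\{x_i,x_{i+1}\}$ for all $i$. Iterating, we obtain weights of $V$ indexed by an infinite sequence $x^{(0)},x^{(1)},\dots$ with
\[x^{(n+1)}\neq x^{(n)},\qquad x_i^{(n+1)}\in\{x_i^{(n)},x_{i+1}^{(n)}\}.\]
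Once coordinate $i+1$ has become constant, coordinate $i$ can change at most once more. If coordinate $j$ were always $0$, then coordinates $j-1,j-2,\dots$ would in turn become constant, and so would the sequence. This is a contradiction.
\end{proof}

\subsection{The first two layers}

\begin{theorem}\label{thm-local}
Let $V$ be an admissible representation of $G$ with a central character. Assume that:
\begin{enumerate}
\item[(a)] there is a $j$ such that every weight of $V$ is a $\sigma_x$ with $x\in\{0,1\}^f$ and $x_j=0$;
\item[(b)] $\dim\Hom_K(\sigma_\zero,V)\leq1$;
\item[(c)] as a representation of $T_0$, $V^\ord$ is a direct sum of copies of $\chi_\zero$ and $\chi_\one$;
\item[(d)] some character other than $\chi_\zero$ and $\chi_\zero^s$ occurs in $V^{I_1}$.
\end{enumerate}
Then the socle $\pi_0$ of $V$ is an irreducible principal series, and the socle $\pi_1$ of $V/\pi_0$ is irreducible and supersingular. The preimage of $\pi_1$ is the only subrepresentation of $V$ of length $2$, and it is non-split.
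\end{theorem}

\begin{proof}
By (c) and \eqref{eq-I1}, $V^\ord\subset V^{I_1}$. For $x\in\{\zero,\one\}$, the operator $U$ is bijective on the $\chi_x$-eigenspace of $V^\ord$, so by Lemma \ref{lem-dich} each non-zero vector in it generates a copy of $\sigma_x$. Condition (a) excludes $x=\one$, and then (b) gives $\dim V^\ord\leq1$.

On the other hand, Proposition \ref{prop-cycling} and (a) show that $W^\ord\neq0$ for every non-zero subrepresentation $W\subset V$. As $V\neq0$ by (d), $V^\ord$ is a line contained in every such $W$. The subrepresentation $\pi_0$ that it generates is therefore irreducible and is the socle of $V$. By \S\ref{ss-U}, $\pi_0\cong\Ind_P^G\xi$ with $\xi|_{T_0}=\chi_\zero^s$.

Put $Q=V/\pi_0$, which is non-zero by (d). If $\bar u\in Q^{N_0}$, then $U\bar u$ lifts to $V^{N_0}$ by Lemma \ref{lem-lift}, and a power of $U$ sends the lift into $V^\ord\subset\pi_0$. Hence $U$ is locally nilpotent on $Q^{N_0}$. For every weight $\tau$ we have an exact sequence
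\[\Hom_K(\tau,V)\to\Hom_K(\tau,Q)\to\Ext^1_K(\tau,\pi_0).\]
By (a) and Lemma \ref{lem-ext}, every weight of $Q$ is a $\sigma_x$ with $x\in\{0,1\}^f$. Moreover, the only possible one with $x_j=1$ is $\sigma_{e_j}$, and $Q$ contains at most one copy of it.

By Proposition \ref{prop-cycling}, this copy exists and lies in every non-zero subrepresentation of $Q$. The subrepresentation $\pi_1$ that it generates is therefore irreducible and is the socle of $Q$. Since the copy is unique, Lemma \ref{lem-dich} shows that $U$ preserves the line $\sigma_{e_j}^{I_1}$. Being locally nilpotent, $U$ kills this line, so $\pi_1$ is supersingular.

Finally, a subrepresentation of $V$ of length $2$ has socle $\pi_0$, and its image in $Q$ is irreducible, hence equal to $\pi_1$.
\end{proof}

\section{Global results}\label{s-global}

We now assume the hypotheses of Theorem \ref{thm-main}, put $L=F_v$, and verify (a)--(d) for $\pi_v$.

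\subsection{Conventions and Serre weights}\label{ss-setup}

We use the canonical models of \cite[\S3.1]{BD}. The other sign convention twists $\pi_v$ by a character, which does not affect the theorem. Class field theory matches uniformizers with geometric Frobenius elements. Write $\epsilon$ for the cyclotomic character and $\omega$ for its reduction. Since \cite{BD} works with $H^1(1)$, our $\pi^D(\brho)$ is the representation attached there to $\brho\otimes\omega$.

Write $\brho_v\cong\smatr{\psi_1}*0{\psi_2}$. Genericity means that
\[(\psi_1/\psi_2)(a)=\bar a^{\sum(r_i+1)p^i}\qquad(a\in\cO_L^\times)\]
with $r_i$ as in \S\ref{ss-weights}. In particular, $\psi_1/\psi_2$ is ramified. Choose $b$ so that $(\psi_2\omega)(a)=\bar a^b$ on $\cO_L^\times$. Then, by \eqref{eq-chi},
\begin{equation}\label{eq-01}
\chi_\zero=\psi_1\otimes\psi_2\omega,\qquad\chi_\one=\psi_2\otimes\psi_1\omega\qquad\text{on }T_0.
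\end{equation}
In this normalization the Serre weights of $\brho_v$ are the $\sigma_x$ with $x\in\{0,1\}^f$ supported in a certain set $J\subset\Z/f$, and $J=\Z/f$ only when $\brho_v$ splits (\cite[Prop.~A.3]{Br}, \cite[\S2.1]{BD}). So $\pi_v$ satisfies (a), and $\sigma_\zero$ is one of its weights.

Fix a sufficiently small level $\cK^v$ away from $v$, so that $\pi^D(\brho)^{\cK^v}\cong\pi_v^{\oplus d}$ with $d\geq1$. Let $\m$ be the maximal ideal attached to $\brho$ in the Hecke algebra at the good places, and put $M=((S^D)^{\cK^v})_\m$. We use two standard facts (see \cite[\S\S2, 4]{BDJ} and \cite[\S3]{BD}).
\begin{enumerate}
\item[(S1)] $M[\m]\cong\brho\otimes\pi_v^{\oplus d}$, and $\pi_v$ has central character $\omega\psi_1\psi_2$.
\item[(S2)] $M^{\cK_v}=H^1_{\textrm{\'et}}(X_{\cK^v\cK_v,\overline\Q},k)_\m$ for every open subgroup $\cK_v\subset K$, and $M^{K_1}$ is an injective $k[\GL_2(\F_q)]$-module.
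\end{enumerate}
The first comes from the Eichler--Shimura relations. The second comes from the Hochschild--Serre spectral sequence, since $H^0$ and $H^2$ vanish after localization at $\m$.

\begin{lemma}\label{lem-d}
The representation $\pi_v$ satisfies {\rm(d)}.
\end{lemma}

\begin{proof}
As $f\geq2$, Lemma \ref{lem-JH} shows that $\sigma_\zero$ is a constituent of $\Ind_I^K\chi_{e_0}^s$. It also embeds in the injective module $M^{K_1}$, so $\Hom_K(\Ind_I^K\chi_{e_0}^s,M^{K_1})\neq0$. The ideal $\m$ acts nilpotently on this space and hence kills a non-zero element. By (S1), $\chi_{e_0}^s$ occurs in $\pi_v^{I_1}$.

It remains to see that $\chi_{e_0}\neq\chi_\zero,\chi_\zero^s$. These three characters belong to regular weights with $n_{f-1}$ equal to $p-2-r_{f-1}$, $r_{f-1}$ and $p-1-r_{f-1}$ respectively. The first number differs in parity from the other two.
\end{proof}

\subsection{A congruence relation}

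By \cite{Ca} we have
\begin{equation}\label{eq-char0}
H^1_{\textrm{\'et}}(X_{\cK,\overline\Q},\overline\Q_p)=\bigoplus_\Xi\rho_\Xi\otimes\Xi^{\cK},
\end{equation}
where $\Xi$ runs over the finite parts of the infinite-dimensional automorphic representations of $D^\times$ of parallel weight $2$, and $\rho_\Xi$ is two-dimensional. We recall the classical shape of ordinary Galois representations, which goes back to Wiles \cite{Wi}.
\begin{enumerate}
\item[(S3)] Suppose that $\Xi_v^{N_0}$ contains a non-zero vector on which $T_0$ acts by $\theta_1\otimes\theta_2$ and $U$ acts by a $p$-adic unit. Then the restriction of $\rho_\Xi$ to inertia at $v$ is an extension of $\theta_2\epsilon^{-1}$ by $\theta_1$.
\end{enumerate}
In this form, (S3) follows from Saito's local-global compatibility \cite{Sa}. Extend $\theta_1,\theta_2$ to $L^\times$ so that $\theta_1(p)$ is the eigenvalue of $U$ and $\theta_1\theta_2$ is the central character, which has finite order. The vector survives in the Jacquet module, so the Weil--Deligne representation of $\rho_\Xi|_{G_L}$ has semisimplification $\theta_1\oplus\theta_2|\cdot|^{-1}$, of slopes $0$ and $1$. The Hodge filtration jumps in degrees $0$ and $1$, so the line of slope $0$ is weakly admissible. It gives the subcharacter $\theta_1$, and the determinant gives the quotient.

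The next proposition is a weak form of the semisimplicity theorem of \cite[\S4.2]{Hu}. The identity \eqref{eq-CH} plays the role that Emerton's theorem has there.

\begin{proposition}\label{prop-c}
The representation $\pi_v$ satisfies {\rm(c)}.
\end{proposition}

\begin{proof}
Let $a\in\cO_L^\times$, let $g$ be an element of inertia at $v$ corresponding to $a$, and put $\langle a\rangle=\diag(a,1)$ and $\langle a\rangle'=\diag(1,a)$. For $\cK=\cK^vI_{n,n}$, the finite free $\Z_p$-module $H^1_{\textrm{\'et}}(X_{\cK,\overline\Q},\Z_p)$ has commuting actions of $G_F$, of a finite quotient of $T_0$, and of $U$. On the direct summand where $U$ is invertible, we claim that
\begin{equation}\label{eq-CH}
\bigl(g-\langle a\rangle\bigr)\bigl(g-\epsilon(g)^{-1}\langle a\rangle'\bigr)=0.
\end{equation}
This can be checked over $\overline\Q_p$, on each $T_0$-eigenspace in each term of \eqref{eq-char0}. There, by (S3), it is the Cayley--Hamilton theorem for $\rho_\Xi(g)$.

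The cohomology of a smooth projective curve is torsion free, so \eqref{eq-CH} also holds with coefficients in $k$. Letting $n$ grow and using (S1) and (S2), we see that it holds on $\brho\otimes\pi_v^\ord$. Restrict it to $\psi_1\otimes\pi_v^\ord$ and substitute $\langle a\rangle'=(\omega\psi_1\psi_2)(a)\langle a\rangle^{-1}$. This gives
\begin{equation}\label{eq-quad}
\bigl(\langle a\rangle-\psi_1(a)\bigr)\bigl(\langle a\rangle-\psi_2(a)\bigr)=0\quad\text{on }\pi_v^\ord.
\end{equation}

Let $\zeta\in\cO_L^\times$ be a root of unity of order $q-1$, and take $a=\zeta z$ with $z\in1+p\cO_L$. The roots in \eqref{eq-quad} are then $\psi_1(\zeta)$ and $\psi_2(\zeta)$, which are distinct elements of $\F_q^\times$. Hence $\langle z^{q-1}\rangle=\langle a\rangle^{q-1}=1$ on $\pi_v^\ord$. Every element of $1+p\cO_L$ has the form $z^{q-1}$, so this group acts trivially. Now \eqref{eq-quad} for $a=\zeta$ shows that $\pi_v^\ord$ is a direct sum of copies of $\psi_1$ and $\psi_2$ under $\langle\cO_L^\times\rangle$. The central character and \eqref{eq-01} finish the proof.
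\end{proof}

\subsection{Proof of the main theorem}

Using only the group action away from $v$, Breuil and Diamond \cite[\S3.3]{BD} extract from $\pi^D(\brho)\neq0$ a representation of $G$. They prove that $\sigma_\zero$ occurs exactly once in its $K$-socle \cite[Thm.~3.7.1]{BD}, and that it is isomorphic to $\pi_v$ when \eqref{eq-BDJ} holds \cite[Cor.~3.7.4]{BD}. Their hypotheses are satisfied, in particular, when:
\begin{enumerate}
\item[(i)] $\brho|_{G_{F(\zeta_p)}}$ is irreducible and, if $p=5$, its projective image is not $\mathrm{PSL}_2(\F_5)$;
\item[(ii)] at every $w|p$, both $F$ and $D$ are unramified and $\brho_w$ is reducible and generic;
\item[(iii)] $\brho_w$ is non-scalar at every finite place where $D$ ramifies.
\end{enumerate}

\begin{lemma}\label{lem-b}
The representation $\pi_v$ satisfies {\rm(b)}.
\end{lemma}

\begin{proof}
If $(F,D,\brho)$ satisfies the hypotheses of \cite{BD}, this is the result just quoted. In general, since $\pi_v$ depends only on $\brho_v$, it suffices to realize $\brho_v$ in some triple $(F',D',\brho')$ satisfying (i)--(iii) with $\pi^{D'}(\brho')\neq0$.

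By \cite[Appendix A]{GK}, there are a totally real field $F'$ and a modular representation $\brho'$ of $G_{F'}$ satisfying (i), such that at each $w|p$ we have $F'_w\cong L$ and $\brho'_w$ is an unramified twist of $\brho_v$. After twisting by a global character, $\brho'_w\cong\brho_v$ for one such $w$.

Let $D'$ be ramified at all infinite places but one. If parity requires it, let $D'$ also ramify at one finite place $w_0\nmid p$, chosen so that $\brho'\oplus\omega$ is unramified at $w_0$ and Frobenius acts on it as a complex conjugation. Then $\brho'_{w_0}$ is a non-scalar twist of $\omega\oplus1$, so (ii) and (iii) hold. Finally $\pi^{D'}(\brho')\neq0$ by the criterion of \cite[\S3.2]{BD}. Under (i), it only requires $\brho'$ to be irreducible or a twist of $\smatr\omega*01$ at each finite place where $D'$ ramifies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The representation $\pi_v$ is admissible and has a central character. It satisfies (a) by \S\ref{ss-setup}, (b) by Lemma \ref{lem-b}, (c) by Proposition \ref{prop-c} and (d) by Lemma \ref{lem-d}. Apply Theorem \ref{thm-local}.
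\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} L.~Barthel and R.~Livn\'e, `Irreducible modular representations of $\GL_2$ of a local field', {\em Duke Math. J.} 75 (1994) 261--292.

\bibitem{Be} L.~Bertoletti, `Finite length for unramified $\GL_2$: beyond multiplicity one, non-semisimple case', arXiv:2607.23129.

\bibitem{Br} C.~Breuil, `Sur un probl\`eme de compatibilit\'e local-global modulo $p$ pour $\GL_2$', {\em J. reine angew. Math.} 692 (2014) 1--76.

\bibitem{BD} C.~Breuil and F.~Diamond, `Formes modulaires de Hilbert modulo $p$ et valeurs d'extensions entre caract\`eres galoisiens', {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014) 905--974.

\bibitem{BHHMS} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra and B.~Schraen, `Finite length for unramified $\GL_2$', arXiv:2501.03644.

\bibitem{BP} C.~Breuil and V.~Pa\v{s}k\=unas, `Towards a modulo $p$ Langlands correspondence for $\GL_2$', {\em Mem. Amer. Math. Soc.} 216 (2012).

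\bibitem{BDJ} K.~Buzzard, F.~Diamond and F.~Jarvis, `On Serre's conjecture for mod $\ell$ Galois representations over totally real fields', {\em Duke Math. J.} 155 (2010) 105--161.

\bibitem{Ca} H.~Carayol, `Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert', {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 19 (1986) 409--468.

\bibitem{Em1} M.~Emerton, `Ordinary parts of admissible representations of $p$-adic reductive groups I', {\em Ast\'erisque} 331 (2010) 355--402.

\bibitem{Em2} M.~Emerton, `Ordinary parts of admissible representations of $p$-adic reductive groups II', {\em Ast\'erisque} 331 (2010) 403--459.

\bibitem{Em3} M.~Emerton, `Local-global compatibility in the $p$-adic Langlands programme for $\GL_{2/\Q}$', preprint (2011).

\bibitem{EGS} M.~Emerton, T.~Gee and D.~Savitt, `Lattices in the cohomology of Shimura curves', {\em Invent. Math.} 200 (2015) 1--96.

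\bibitem{GK} T.~Gee and M.~Kisin, `The Breuil--M\'ezard conjecture for potentially Barsotti--Tate representations', {\em Forum Math. Pi} 2 (2014) e1.

\bibitem{Hu} Y.~Hu, `An application of a theorem of Emerton to mod $p$ representations of $\GL_2$', arXiv:1602.08827.

\bibitem{HW} Y.~Hu and H.~Wang, `On the mod $p$ cohomology for $\GL_2$: the non-semisimple case', {\em Camb. J. Math.} 10 (2022) 261--431.

\bibitem{LMS} D.~Le, S.~Morra and B.~Schraen, `Multiplicity one at full congruence level', {\em J. Inst. Math. Jussieu} 21 (2022) 637--658.

\bibitem{Pa} V.~Pa\v{s}k\=unas, `On the restriction of representations of $\GL_2(F)$ to a Borel subgroup', {\em Compositio Math.} 143 (2007) 1533--1544.

\bibitem{Sa} T.~Saito, `Hilbert modular forms and $p$-adic Hodge theory', {\em Compositio Math.} 145 (2009) 1081--1113.

\bibitem{Wi} A.~Wiles, `On ordinary $\lambda$-adic representations associated to modular forms', {\em Invent. Math.} 94 (1988) 529--573.

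\end{thebibliography}
\end{document}
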